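# The touchdown sets of the MEMS equation: a complete characterization and a universal type I estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t-\Delta u=f(x)(1-u)^{-p}$ with zero initial and boundary data, for all $p>0$ and in all dimensions. Guo and Souplet proved that touchdown cannot occur at interior zeros of $f$. We prove that in a bounded Dirichlet regular domain it never occurs on the boundary either, and that there is no other restriction: every nonempty compact subset of the domain is the exact touchdown set for some smooth $f$. The boundary result follows from a type I estimate that holds in every open set, with a constant independent of the set.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $p>0$ and $0\le f\in L^\infty(\Omega)$. Consider

$$u_t-\Delta u=f(x)(1-u)^{-p}\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(\cdot,0)=0. \tag{1}$$

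Let $P_t$ be the Dirichlet heat semigroup of $\Omega$. Its kernel satisfies $0\le k_t(x,y)\le G_t(x-y)$, where $G_t$ is the Gauss kernel. We understand (1) as

$$u(t)=\int_0^tP_{t-s}\big[f(1-u(s))^{-p}\big]\,ds .$$

For smooth bounded $\Omega$ and Hölder continuous $f$, this gives the classical solution.

Let $[0,T)$, with $T=T_f$, be the maximal interval on which $\sup_\Omega u(\cdot,t)<1$. If $T<\infty$, the *touchdown set* $\mathcal Q_f$ consists of the points $x\in\overline\Omega$ such that $u(x_j,t_j)\to1$ for some $x_j\to x$, $t_j\uparrow T$. It is closed, and it is nonempty if $\Omega$ is bounded.

We call a bounded open set *regular* if all its boundary points are regular for the Dirichlet problem. Bounded Lipschitz domains are regular. For regular $\Omega$, the torsion function $w_\Omega=\int_0^\infty P_s1\,ds$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$.

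### Previous results

The following results concern smooth domains and Hölder continuous $f$. Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$.

* Guo and Souplet [GS] proved that interior zeros of $f$ are not touchdown points. Their tool was the estimate $1-u\ge\gamma\,\delta(x)(T-t)^{1/(p+1)}$, which degenerates at the boundary. Esteve and Souplet [ES1] extended the conclusion to interior points with $f(x)<\gamma_0\delta(x)^{p+1}$. Quantitative one-dimensional versions are in [ES2].
* Boundary touchdown has been excluded in these cases:
  * $\Omega$ is convex and $f$ is nonincreasing towards the boundary (Y. Guo [G]);
  * $p<1$, or $f=o(\delta^{p+1})$ [GS];
  * $f$ is small near the boundary [ES1];
  * $f$ is constant and $p>1$, with general initial and boundary data (Wang and Yi [WY]).

  For general $f$ the question is stated as open in [GS] and [ES1], even at boundary zeros of $f$. The model case $f=\lambda|x|^\alpha$, $p=2$, is singled out in [GS].
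* In [ES1], touchdown sets are constructed that concentrate *near* two given points, or near given spheres. Simulations in [EGG] suggest that touchdown can occur on a whole interval. Whether this happens is left open in [ES1] and [ES2].

### New results

**Theorem 1 (characterization).** *Let $\Omega$ be bounded and regular, and let $p>0$. Let $U$ be a relatively open subset of $\overline\Omega$, and let $K\subset\overline\Omega$. The following are equivalent.*

*(a) There is $0\le f\in C(\overline\Omega)$ with $\{f>0\}=U$, $T_f<\infty$ and $\mathcal Q_f=K$.*

*(b) There is such an $f$ in $C^\infty(\overline\Omega)$.*

*(c) $K$ is a nonempty compact subset of $U\cap\Omega$.*

The main theorem of [GS] is the inclusion $K\cap\Omega\subset U$. Theorem 1 follows from two stronger statements.

**Theorem 2 (universal estimates).** *For all $n\ge 1$, $p>0$ and $\Lambda\ge1$ there is $\kappa=\kappa(n,p,\Lambda)>0$ with the following property. Let $\Omega\subset\mathbb R^n$ be any open set, $0\le f\in L^\infty(\Omega)$ and $M=\|f\|_\infty>0$. Suppose $MT\le\Lambda$, and put $z(t)=\int_0^tP_sf\,ds$. Then:*

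*(i) $(1-u)^{p+1}\ge\kappa(p+1)M(T-t)$ in $\Omega\times[0,T)$.*

*(ii) $u^{p+1}\le(p+1)\kappa^{-p}z$ in $\Omega\times[0,T)$.*

*(iii) If $x_0\in\Omega$ and $f\le\kappa'M$ a.e. near $x_0$ for some $\kappa'<\kappa$, then $x_0\notin\mathcal Q_f$.*

*In particular, if $\Omega$ is bounded and regular, then $\mathcal Q_f$ is a compact subset of $\Omega$. If in addition $f$ is continuous, then*

$$\mathcal Q_f\subset\big\{x\in\Omega:\ f(x)\ge\kappa M,\ \ (p+1)M\,w_\Omega(x)\ge\kappa^p\big\}. \tag{2}$$

Every solution with $T<\infty$ satisfies the hypothesis for some $\Lambda$. Comparison with the ODE gives $\inf_\Omega(1-u)^{p+1}\le(p+1)M(T-t)$, so (i) is optimal up to the value of $\kappa$.

**Theorem 3 (prescribed touchdown).** *Let $\Omega$ be bounded and regular, and let $p>0$. Let $K\subset N\subset\Omega$, with $K$ nonempty and compact and $N$ open. Let $0\le\omega\in C^\infty(\mathbb R^n)$. For every sufficiently small $T>0$ there is $f$ such that*

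$$0\le f-\omega\in C_c^\infty(N),\qquad T_f=T,\qquad \mathcal Q_f=K .$$

Thus finite sets, intervals, balls and Cantor sets all occur exactly. In particular, Velázquez's bound $n-1$ for the dimension of the blow-up set of the subcritical semilinear heat equation [V] has no analogue for (1) with smooth $f$.

**Remarks.**

1. Some boundary regularity is necessary in Theorem 1. For $n\ge2$, a punctured ball has the same semigroup as the ball. For large constant $f$, touchdown then occurs at the puncture.
2. The theorem of [ES1] on continuity of $T_f$ and upper semicontinuity of $\mathcal Q_f$ assumes $\mathcal Q_f\Subset\Omega$. By Theorem 2, this assumption always holds.

*Proof of Theorem 1 from Theorems 2 and 3.* Clearly (b) implies (a), and (2) shows that (a) implies (c). Given (c), choose a smooth $\omega\ge0$ with zero set $\overline\Omega\setminus U$. Then Theorem 3 with $N=U\cap\Omega$ gives (b). ∎

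### Methods and credit

Theorem 2 uses the Friedman–McLeod method [FM] with the perturbed nonlinearity of [GS]. We replace the multiplicative weight of [GS] by an additive correction, and Hopf's lemma by a domain-independent semigroup inequality. The barrier for (iii) is essentially that of [GS]. Time integrability of the source, used for (ii), was also exploited in [ES1].

For Theorem 3 we treat $f$ as the unknown of an inverse problem with final data, a classical viewpoint for nonsingular equations [I]. An ODE profile built on a function that is very flat on $K$ was used for wave equations in [CMZ]. There the initial data are chosen, whereas here they are fixed.

Throughout, $m=1/(p+1)$ and $\theta=p/(p+1)=1-m$.

## 2. Proof of Theorem 2

### 2.1. A semigroup inequality

**Lemma 4.** *Let $\Omega$ be open, $0\le f\le1$, $x\in\Omega$ and $0<s\le t$. Then*

$$P_tf(x)\ge\big(2^{-n}(P_sf(x))^4\big)^{3t/s}.$$

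*Proof.* We may assume $a:=P_sf(x)>0$. Put

$$b=2^{-n}a^4,\quad H=(2\pi s)^{-n/2},\quad k=k_{s/2}(x,\cdot),\quad F=P_{s/2}f,\quad \rho=kF .$$

Then $\int\rho=a$, $0\le\rho\le k$ and $\rho\le HF$. Since $(\int G_{s/2}^{2/3})^3=(3/2)^{3n/2}/H\le2^n/H$, Hölder's inequality gives

$$a^4\le\|\rho\|_2^2\Big(\int\rho^{2/3}\Big)^3\le2^n\|\rho\|_2^2/H .$$

Hence $\|\rho\|_2^2\ge bH$.

Let $\Phi(r)=\langle\rho,P_r\rho\rangle/\|\rho\|_2^2$. Since $\|k_{s/4}(x,\cdot)\|_2^2=k_{s/2}(x,x)\le H$, we have

$$\|\rho\|_2^2\le\langle\rho,k\rangle=\langle P_{s/4}\rho,k_{s/4}(x,\cdot)\rangle\le\langle\rho,P_{s/2}\rho\rangle^{1/2}H^{1/2}.$$

Thus $\Phi(s/2)\ge\|\rho\|_2^2/H\ge b$.

By the spectral theorem, $\Phi(r)=\int e^{-r\lambda}d\nu(\lambda)$ for a probability measure $\nu$ on $[0,\infty)$. Jensen's inequality gives $\Phi(t-s)\ge\Phi(t)\ge b^{2t/s}$. Therefore

$$P_tf(x)=\int k\,P_{t-s}F\ge H^{-1}\langle\rho,P_{t-s}\rho\rangle\ge b^{1+2t/s}\ge b^{3t/s}.\qquad∎$$

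Suppose $0\le f\le1$, $t\le\Lambda$ and $z(x,t)\ge\eta>0$. Then $\int_{\eta/2}^tP_sf(x)\,ds\ge\eta/2$, so $P_sf(x)\ge\eta/(2\Lambda)$ for some $s\in[\eta/2,t]$. Lemma 4 yields

$$t\le\Lambda,\quad z(x,t)\ge\eta\quad\Longrightarrow\quad P_tf(x)\ge c(n,\eta,\Lambda)>0. \tag{3}$$

### 2.2. Proof of (i)

Replacing $u$ by $u(x/\sqrt M,t/M)$, we may assume $M=1$. It suffices to find $c_*=c_*(n,p,\Lambda)>0$ such that, for every open $\Omega$ and every $0\le f\le1$,

$$(1-u(x,t))^{p+1}\ge c_*(t'-t)\qquad\text{for }0\le t<t'<\min(T_f,\Lambda). \tag{4}$$

In (4) we allow $T_f=\infty$.

**Step 1: $\Omega$ smooth and bounded, $f\in C_c^\infty(\Omega)$.** Then $u$ is smooth on $\overline\Omega\times[0,T)$. We work with $t<\min(T,\Lambda)$. Put

$$v=1-u,\qquad L=\partial_t-\Delta-pfv^{-p-1},\qquad h(u)=v^{-p}+v^{-p/2}-2 .$$

We have $Lu_t=0$, $u_t(\cdot,0)=f$ and $u_t=0$ on $\partial\Omega$. Hence $u_t\ge P_tf\ge0$. Also $0\le z\le u<1$.

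The function $h$ is convex and $h(0)=0$. Direct computation gives

$$Lh(u)=-pfv^{-p-1}\big(\tfrac12v^{-p/2}-2\big)-h''(u)|\nabla u|^2,\qquad Lz=f-pfv^{-p-1}z .$$

Set $A=3p\cdot6^{2(p+1)/p}$ and $B=2A+4$. Then

$$L\big(Az-h(u)\big)\ge f\Big[A+pv^{-p-1}\big(\tfrac12v^{-p/2}-2-Az\big)\Big].$$

The square bracket is nonnegative in each of the following two cases.

* If $v^{-p/2}\ge B$, the inner parenthesis is nonnegative because $z<1$.
* If $Az\le1$, the inner parenthesis is at least $\frac12v^{-p/2}-3$. It can be negative only if $v^{-p/2}<6$, and then $3pv^{-p-1}\le A$.

It remains to consider the set $\Sigma=\{Az>1,\ v^{-p/2}<B\}$. On $\Sigma$ we have $h(u)\le2B^2$, and (3) gives $u_t\ge c_0=c_0(n,p,\Lambda)>0$. Define

$$J=u_t+c_1\big(Az-h(u)\big),\qquad c_1=c_0/(2B^2).$$

Then $J\ge0$ on $\Sigma$, so $LJ\ge0$ wherever $J<0$. Moreover $J=0$ on $\partial\Omega$ and $J(\cdot,0)=f\ge0$.

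Fix $t'<\min(T,\Lambda)$, and take $\lambda$ larger than the supremum of $pfv^{-p-1}$ on $\Omega\times[0,t']$. Then $e^{-\lambda t}J$ cannot have a negative minimum on $\overline\Omega\times[0,t']$. Hence $J\ge0$, and so

$$u_t\ge c_1\big(v^{-p}-1-A\big).$$

Thus $W=v^{p+1}$ is nonincreasing in $t$, and $W_t\le-(p+1)c_1/2$ wherever $W\le w_1:=(2+2A)^{-(p+1)/p}$. It follows that

$$W(x,t)\ge\min\{w_1,\ \tfrac12(p+1)c_1(t'-t)\}.$$

This proves (4) with $c_*=\min\{w_1/\Lambda,\ (p+1)c_1/2\}$.

**Step 2: approximation.** Fix $t'<\min(T,\Lambda)$ and $d>0$ with $u\le1-2d$ on $[0,t']$. Replace the nonlinearity by the bounded, nondecreasing, Lipschitz function $\max(1-u,d)^{-p}$. This does not change $u$ on $[0,t']$.

First let $\Omega$ be smooth and bounded and let $f$ be measurable. Take $f_j\in C_c^\infty(\Omega)$ with $0\le f_j\le1$ and $f_j\to f$ in $L^n$. Since $\|P_t\|_{L^n\to L^\infty}\le Ct^{-1/2}$, Gronwall's lemma shows that the solutions $u_j$ of the truncated problems converge to $u$ uniformly on $\Omega\times[0,t']$. For large $j$ they therefore solve the untruncated problems, and $T_{f_j}>t'$. So (4) passes to the limit.

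For general $\Omega$, take an increasing exhaustion by smooth bounded open sets $\Omega_j$. Their heat kernels increase to $k_t$. By Picard iteration, the corresponding solutions satisfy $u_j\le u_{j+1}\le u$. By monotone convergence their limit solves the integral equation in $\Omega$, so it equals $u$. Again (4) passes to the limit.

Letting $t'\uparrow T$ proves (i) with $\kappa=c_*/(p+1)$.

### 2.3. Proof of (ii)

By (i), Duhamel's formula and $T-s\ge t-s$,

$$u(x,t)\le[\kappa(p+1)M]^{-\theta}\int_0^t\sigma^{-\theta}P_\sigma f(x)\,d\sigma .$$

The function $\sigma\mapsto P_\sigma f(x)$ takes values in $[0,M]$ and has integral $z=z(x,t)$ over $(0,t)$. Since $\sigma^{-\theta}$ is decreasing, the last integral is at most

$$M\int_0^{z/M}\sigma^{-\theta}d\sigma=(p+1)M^\theta z^m .$$

Hence $u\le\kappa^{-\theta}((p+1)z)^m$, which is (ii).

### 2.4. Proof of (iii) and conclusion

Let $B_0\Subset\Omega$ be a ball centred at $x_0$ on which $f\le\kappa'M$ a.e. Take $\zeta\in C_c^\infty(B_0;[0,1])$ with $\zeta(x_0)=1$, and take $\kappa''\in(\kappa',\kappa)$. Put

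$$\underline W=\kappa''(p+1)M\,(T-t+d\zeta^2).$$

Since $|\nabla\zeta^2|^2=4\zeta^2|\nabla\zeta|^2$, for small $d>0$ we have in $B_0\times(0,T)$

$$\underline W_t-\Delta\underline W+\theta\frac{|\nabla\underline W|^2}{\underline W}\le\kappa''(p+1)M(-1+Cd)\le-(p+1)f .$$

Thus $\underline v=\underline W^m$ satisfies $\underline v_t-\Delta\underline v\le-f\underline v^{-p}$.

If also $\kappa''(T+d)\le\kappa T$, then (i) gives $\underline v\le1-u$ on the parabolic boundary of $B_0\times(0,T)$. By comparison,

$$(1-u)^{p+1}\ge\kappa''(p+1)Md\,\zeta^2\quad\text{in }B_0\times(0,T).$$

This proves (iii).

Finally, let $\Omega$ be bounded and regular. Since $z\le Mw_\Omega$, (ii) shows that $(p+1)Mw_\Omega\ge\kappa^p$ on $\mathcal Q_f$. As $w_\Omega=0$ on $\partial\Omega$, we get $\mathcal Q_f\subset\Omega$. Together with (iii), this gives (2). ∎

## 3. Linear estimates

In this section and the next, $t\in[0,1]$, $\tau=1-t$ and $\beta=7/8$. The symbol $P_t$ now denotes the Dirichlet semigroup of an open set $D$.

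Let $D'=\{y\in D:\operatorname{dist}(y,\partial D)>1\}$. Let $E_0=C_b(D)$. Let $E_1$ be the space of $w\in E_0\cap C^1(D')$ for which

$$\|w\|_{E_1}=\|w\|_{L^\infty(D)}+\|\nabla w\|_{L^\infty(D')}<\infty .$$

We write $C^r$ for the usual space of functions on $\mathbb R^n$ with bounded continuous derivatives up to order $r$, taken in the Hölder sense if $r$ is not an integer.

For $0<t\le1$, we shall use the bounds

$$\|P_t\|_{E\to E}+t\|\partial_tP_t\|_{E\to E}\le C,\qquad \|P_t\|_{E\to E'}+t\|\partial_tP_t\|_{E\to E'}\le Ct^{-3/4} \tag{5}$$

in two situations:

**(A)** $D$ is arbitrary, $E=E_0$, $E'=E_1$, and $C=C(n)$.

**(B)** $D=\mathbb R^n$, $E=C^r$ and $E'=C^{r+3/2}$, with $r\in\{0,\frac12,1,\dots\}$.

Case (B) is the standard smoothing property of the Gauss kernel. In case (A), the gradient bounds are interior estimates for bounded caloric functions in $B(y,\sqrt t)\times(0,t]$.

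The remaining bound in (A), $\|\partial_tP_t\|_{E_0\to E_0}\le C(n)/t$, is a known consequence of Gaussian domination (cf. [O]). Here is a short proof. The spectral theorem and $\|k_{t/3}(x,\cdot)\|_2^2\le Ct^{-n/2}$ give $|\partial_t^2k_t|\le Ct^{-2-n/2}$. Taylor's formula with step $d=te^{-|x-y|^2/(16t)}$ then gives

$$|\partial_tk_t(x,y)|\le\frac{k_t+k_{t+d}}{d}+Cd\,t^{-2-n/2}\le Ct^{-1-n/2}e^{-|x-y|^2/(16t)} .$$

Integrating in $y$ proves the bound.

For a continuous function $S$ on $D\times[0,1]$, put

$$\|S\|_{E,\alpha}=\|S(1)\|_E+\sup_{t<1}\tau^{-\alpha}\|S(t)-S(1)\|_E,\qquad \mathcal DS(t)=\int_0^tP_{t-s}S(s)\,ds .$$

**Lemma 5.** *In situations (A) and (B),*

$$\|\mathcal DS\|_{E',1}+\|\Delta\mathcal DS(1)\|_E\le C\|S\|_{E,\beta},$$

*where the Laplacian is distributional. In (A), $C$ depends only on $n$.*

*Proof.* If $S\equiv h$ is independent of time, then $\Delta\mathcal DS(1)=P_1h-h$ and

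$$\|\mathcal DS(1)-\mathcal DS(t)\|_{E'}\le C\|h\|_E\int_t^1s^{-3/4}ds\le C\tau\|h\|_E .$$

By linearity we may now assume $S(1)=0$ and $\|S(1-\sigma)\|_E\le\sigma^\beta$. Write

$$\mathcal DS(1)-\mathcal DS(t)=\int_0^1P_\sigma S(1-\sigma)\,d\sigma-\int_\tau^1P_{\sigma-\tau}S(1-\sigma)\,d\sigma .$$

The parts with $\sigma\le2\tau$ have $E'$-norm at most $C\tau^{\beta+1/4}\le C\tau$. For $\sigma>2\tau$, (5) gives $\|P_\sigma-P_{\sigma-\tau}\|_{E\to E'}\le C\tau\sigma^{-7/4}$. So the rest contributes at most $C\tau\int_0^1\sigma^{\beta-7/4}d\sigma\le C\tau$.

In both cases, taking $t=0$ bounds $\|\mathcal DS(1)\|_{E'}$. Finally,

$$\Delta\mathcal DS(1)=\int_0^1(\partial_\sigma P_\sigma)S(1-\sigma)\,d\sigma$$

has $E$-norm at most $C\int_0^1\sigma^{\beta-1}d\sigma$. ∎

## 4. Proof of Theorem 3

We construct a solution for which $(1-u)^{p+1}$ agrees near $K$, at the final time, with a flat function $\psi$ vanishing exactly on $K$.

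### 4.1. The target profile and the scaling

Choose $\varphi\in C^\infty(\mathbb R^n;[0,1])$ with zero set $K$ and with $1-\varphi\in C_c^\infty(N)$. Put $\psi=\exp(1-1/\varphi)$, extended by $0$ on $K$. Every positive power of $\psi$ is smooth.

Choose $\chi,\chi_1,\chi_2\in C_c^\infty(N;[0,1])$ such that:

* $\chi=1$ near $\operatorname{supp}(1-\psi)$;
* $\chi_1=1$ on $\{\psi\le1/5\}$ and $\chi_1=0$ on $\{\psi\ge2/5\}$;
* $\chi_2=1$ on $\{\psi\le3/5\}$ and $\chi_2=0$ on $\{\psi\ge4/5\}$.

Let $T=\varepsilon^2$, $y=x/\varepsilon$ and $D=\Omega/\varepsilon$. From now on $\psi,\chi,\chi_1,\chi_2,\omega$ are regarded as functions of $y$, and spatial derivatives are taken in $y$. Until §4.5, constants are independent of $\varepsilon$. For small $\varepsilon$ we have $\operatorname{supp}\chi\subset D'$. Put

$$V=\{\psi<1/5\},\qquad O=\{\psi<1\},\qquad \mu=4|\nabla\sqrt\psi|^2 ,$$

so that $\mu\psi=|\nabla\psi|^2$.

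Derivatives of order $j$ of the cutoffs are bounded by $C_j\varepsilon^j$. Differentiating $\psi$ produces only $\psi$ times powers of $1/\varphi$ and derivatives of $\varphi$. Hence, for all $j\ge0$ and $\sigma\in(0,1)$,

$$|\nabla^j\psi|\le C_{j,\sigma}\,\varepsilon^j\psi^{1-\sigma},\qquad |\nabla^j\mu|\le C_{j,\sigma}\,\varepsilon^{j+2}\psi^{1-\sigma}.$$

For $0<\tau\le1$ define

$$a_1=\frac{\nabla\psi}{\psi+\tau},\qquad a_2=\frac{\tau}{\psi+\tau},\qquad a_3=\frac{\mu}{\psi+\tau}.$$

Since $\psi^{1-\sigma}/(\psi+\tau)\le\tau^{-\sigma}$, we have

$$|a_1|\le C\varepsilon\tau^{-1/8},\qquad 0<a_2\le1,\qquad |a_3|\le C\varepsilon^2\tau^{-1/8}. \tag{6}$$

Each spatial derivative of $a_i$ is a polynomial in $a_2$ and the quotients $\nabla^j\psi/(\psi+\tau)$ and $\nabla^j\mu/(\psi+\tau)$. As $\sigma$ is arbitrary, it follows that

$$\|a_i\|_{C^r}\le C_{r,\sigma}\,\tau^{-\sigma}\qquad\text{for all }r\ge0,\ \sigma>0. \tag{7}$$

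We use two Banach spaces of continuous functions on $D\times[0,1]$.

* $Y$ consists of those $S$ with $\|S\|_Y:=\|S\|_{E_0,\beta}<\infty$.
* $X$ consists of those $Z$ such that $\nabla Z$ is continuous on $D'\times[0,1]$, $Z(1)=0$ on $V$, and $\|Z\|_X:=\|Z\|_{E_1,1}<\infty$.

### 4.2. A time-independent control

**Lemma 6.** *For small $\varepsilon$ there is a linear map $S\mapsto\phi_S$ from $Y$ to $E_0$ such that*

$$\operatorname{supp}\phi_S\subset\{\psi\le4/5\},\qquad \|\phi_S\|_\infty\le C\|S\|_Y,\qquad \mathcal D(S-\phi_S)(1)=0\ \text{ on }V .$$

*If $\mathcal DS(1)\in C^{r+1}_{\rm loc}(O)$ and $\Delta\mathcal DS(1)\in C^r_{\rm loc}(O)$, then $\phi_S\in C^r$.*

*Proof.* Let $\mathcal Ah=\int_0^1P_sh\,ds$ and $\mathcal A_0h=\int_0^1G_s*h\,ds$. The Fourier symbol of $\mathcal A_0$ is $(1-e^{-|\xi|^2})/|\xi|^2$. Its reciprocal is

$$|\xi|^2+\frac{|\xi|^2}{e^{|\xi|^2}-1},$$

and the second term is a Schwartz function. So there is a Schwartz function $\ell$ such that $\mathcal BH=-\Delta H+\ell*H$ satisfies $\mathcal A_0\mathcal BH=H$ for all compactly supported $H$.

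For $h\in C_b(\mathbb R^n)$ define

$$\mathcal Eh=\mathcal B\big[\chi_1\big(\mathcal A(\chi_2h)-\mathcal A_0h\big)\big].$$

We claim that $\mathcal Eh$ is smooth and that $\|\mathcal Eh\|_\infty\le C\varepsilon^2\|h\|_\infty$.

The function $w=P_t(\chi_2h)-G_t*h$ is caloric in $D$ and bounded by $2\|h\|_\infty$. Its initial values vanish on $\{\psi<3/5\}$. For a suitable $c>0$, this set contains $\overline B(y_0,c/\varepsilon)$ for every $y_0\in\operatorname{supp}\chi_1$. Comparison in that ball gives

$$|w|\le2\|h\|_\infty\,(\varepsilon/c)^2\big(|y-y_0|^2+2nt\big).$$

Extend $w$ by zero to $t<0$. Interior estimates in $B(y_0,1)$ give $|\nabla^jw(y_0,t)|\le C_j\varepsilon^2\|h\|_\infty$ for all $j$ and all $t\in[0,1]$. Integrating in $t$ proves the claim.

Now put $H=\chi_1\mathcal DS(1)$. By Lemma 5(A), $\mathcal BH\in C_b(\mathbb R^n)$ and $\|\mathcal BH\|_\infty\le C\|S\|_Y$. For small $\varepsilon$ we have $\|\mathcal E\|\le1/2$, so we may define

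$$h=(I+\mathcal E)^{-1}\mathcal BH,\qquad \phi_S=\chi_2h .$$

Applying $\mathcal A_0$ to $h+\mathcal Eh=\mathcal BH$ gives

$$\mathcal A_0h+\chi_1(\mathcal A\phi_S-\mathcal A_0h)=H .$$

On $V$ this reads $\mathcal A\phi_S=\mathcal DS(1)$. Since $\mathcal A\phi_S=\mathcal D\phi_S(1)$, this is the required identity. The last assertion follows from $h=\mathcal BH-\mathcal Eh$ and the product rule for $\Delta H$. ∎

### 4.3. Change of unknown

For $W>0$ put

$$R(W)=W^m-W,\qquad \Psi(y,W)=W+\chi(y)R(W)=\chi W^m+(1-\chi)W .$$

Then $\Psi>0$ and $\Psi_W>0$. We seek a solution $v=\Psi(y,W)$ of

$$v_t-\Delta v=-(mF+\varepsilon^2\omega)\,v^{-p},\qquad F=1-\psi+\phi, \tag{8}$$

where $\phi=\phi(y)$ is supported in $\{\psi\le4/5\}$.

On the support of $F$ we have $\chi=1$, and hence $m\Psi^{-p}=\Psi_W$. By the chain rule, (8) is equivalent to $W_t-\Delta W=-F+\mathcal N$, where

$$\mathcal N=\frac{\chi R''(W)|\nabla W|^2+2R'(W)\nabla\chi\cdot\nabla W+R(W)\Delta\chi-\varepsilon^2\omega\Psi^{-p}}{\Psi_W}. \tag{9}$$

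The gradient of $W$ enters only on $\operatorname{supp}\chi\subset D'$. On $O$, formula (9) reduces to

$$\mathcal N=-\theta\frac{|\nabla W|^2}{W}-(p+1)\varepsilon^2\omega. \tag{10}$$

Write $W=\tau+t\psi+Z$. The equation becomes

$$Z_t-\Delta Z=S[Z]-\phi,\qquad S[Z]:=t\Delta\psi+\mathcal N. \tag{11}$$

### 4.4. The fixed point

**Lemma 7.** *Let $\varepsilon$ be small and $\|Z\|_X,\|\tilde Z\|_X\le\varepsilon$. Then $S[Z]$ extends continuously to $D\times[0,1]$, and*

$$\|S[Z]\|_Y\le C\varepsilon^2,\qquad \|S[Z]-S[\tilde Z]\|_Y\le C\varepsilon\|Z-\tilde Z\|_X .$$

*Moreover,*

$$\psi+\tfrac12\tau\le W\le\psi+2\tau\ \text{ on }V,\qquad \tfrac1{10}\le W\le2\ \text{ on }D\setminus V. \tag{12}$$

*Proof.* The term $t\Delta\psi$ is independent of $Z$ and has norm at most $C\varepsilon^2$.

*On $V$.* Here $Z(1)=0$ and $\nabla Z(1)=0$, so $|Z|+|\nabla Z|\le\tau\|Z\|_X$. For $t<1$ write

$$W=\psi+\tau q,\qquad q=1-\psi+Z/\tau .$$

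Then $q\in[\frac12,2]$, which gives the first part of (12). Also

$$|\nabla q|\le C\varepsilon,\qquad |q-\tilde q|+|\nabla q-\nabla\tilde q|\le\|Z-\tilde Z\|_X .$$

Expanding $|\nabla W|^2-\mu W$ and using $\mu\psi=|\nabla\psi|^2$, we obtain the identity

$$\frac{|\nabla W|^2}{W}=\mu+\tau\,\Gamma,\qquad \Gamma=\frac{2a_1\cdot\nabla q+a_2|\nabla q|^2-a_3q}{1-a_2+a_2q}. \tag{13}$$

The denominator of $\Gamma$ lies in $[\frac12,2]$. By (6),

$$|\tau\Gamma|\le C\varepsilon^2\tau^{7/8},\qquad |\tau\Gamma-\tau\tilde\Gamma|\le C\varepsilon\tau^{7/8}\|Z-\tilde Z\|_X .$$

So $|\nabla W|^2/W$ extends continuously to $t=1$ with value $\mu$. In view of (10), both estimates hold on $V$.

*On $D\setminus V$.* Here $\frac15\le\tau+t\psi\le1$ and $|Z|\le\varepsilon$, which gives the rest of (12).

Fix $y$. For functions of $t$, use the norm $|w|_*=|w(1)|+\sup_{t<1}|w(t)-w(1)|/\tau$. It is submultiplicative, and composition with a smooth function is bounded and Lipschitz on $|\cdot|_*$-bounded sets.

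Each term of (9) is a smooth function of $(\chi,W)\in[0,1]\times[\frac1{10},2]$ multiplied by one of

$$|\nabla W|^2,\qquad \nabla\chi\cdot\nabla W,\qquad \Delta\chi,\qquad \varepsilon^2\omega .$$

We have $|W|_*\le C$, $|\nabla\chi|\le C\varepsilon$ and $|\Delta\chi|\le C\varepsilon^2$. On $\operatorname{supp}\chi$ we also have $|\nabla W|_*\le C\varepsilon$. Hence

$$|\mathcal N|_*\le C\varepsilon^2,\qquad |\mathcal N-\tilde{\mathcal N}|_*\le C\varepsilon\|Z-\tilde Z\|_X ,$$

uniformly in $y$. Since $\tau\le\tau^\beta$, the lemma follows. ∎

By Lemmas 5(A) and 6, the linear map $S\mapsto\mathcal D(S-\phi_S)$ sends $Y$ to $X$, with norm bounded independently of $\varepsilon$. By Lemma 7, for small $\varepsilon$ the map

$$Z\mapsto\mathcal D\big(S[Z]-\phi_{S[Z]}\big)$$

is a contraction of the closed ball $\{\|Z\|_X\le\varepsilon\}$ into itself. Let $Z$ be its fixed point, and put $S=S[Z]$ and $\phi=\phi_S$.

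We have $\|\phi\|_\infty\le C\varepsilon^2$, while $1-\psi\ge1/5$ on $\operatorname{supp}\phi$. So for small $\varepsilon$ the function $F=1-\psi+\phi$ is nonnegative. It has compact support in $N/\varepsilon$.

### 4.5. Smoothness of $\phi$

Fix $\varepsilon$. Write $w\in\mathcal C^r_\alpha$ if $\|\zeta w\|_{C^r,\alpha}<\infty$ for every $\zeta\in C_c^\infty(O)$. We know that $Z\in\mathcal C^1_1$. We show, for $r\in\{0,\frac12,1,\dots\}$, that

$$Z\in\mathcal C^{r+1}_1\quad\Longrightarrow\quad \phi\in C^r\ \text{ and }\ Z\in\mathcal C_1^{r+3/2}. \tag{14}$$

By induction, this gives $\phi\in C^\infty$.

Assume $Z\in\mathcal C^{r+1}_1$. We first check that $S\in\mathcal C^r_\beta$, which is a local property.

* On compact subsets of $O\cap\{\psi>0\}$, (12) bounds $W$ below by a positive constant. So (10) is a smooth function of $(y,W,\nabla W)$ there. Hence $S(1)$ is locally $C^r$, and $S(t)-S(1)$ has local $C^r$-norm at most $C\tau$.
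* On $V$, the functions $q$ and $\nabla q$ are locally bounded in $C^r$, uniformly in $t<1$. The denominator in (13) is at least $\frac12$. So the local $C^r$-norm of $\Gamma$ is bounded by a polynomial in the norms $\|a_i\|_{C^r}$. By (7) with $\sigma$ small, it is at most $C\tau^{-1/8}$. Thus $\tau\Gamma$ has local $C^r$-norm at most $C\tau^\beta$.

Now let $\zeta\in C_c^\infty(O)$, and take $\tilde\zeta\in C_c^\infty(O)$ equal to $1$ near $\operatorname{supp}\zeta$. Let $\mathcal D_0$ be the Duhamel operator of $\mathbb R^n$. Near $\operatorname{supp}\zeta$, the function $\mathcal DS-\mathcal D_0(\tilde\zeta S)$ is bounded and caloric, with zero initial values. It is therefore smooth there for $0\le t\le1$.

Lemma 5(B), applied to $\tilde\zeta S$, now gives

$$\mathcal DS\in\mathcal C_1^{r+3/2},\qquad \Delta\mathcal DS(1)\in C^r_{\rm loc}(O).$$

By Lemma 6, $\phi\in C^r$. Hence $S-\phi\in\mathcal C^r_\beta$, and the same argument gives $Z=\mathcal D(S-\phi)\in\mathcal C_1^{r+3/2}$. This proves (14).

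### 4.6. Conclusion

Since $S-\phi$ is bounded, $Z$ belongs locally to $W^{2,1}_s$ for every $s<\infty$ and satisfies (11) a.e. By (12), $W$ is bounded below by a positive constant on $D\times[0,t']$ for each $t'<1$. The chain rule of §4.3 is therefore justified, and $v=\Psi(y,W)$ solves (8) in $D\times(0,1)$. By parabolic regularity it is a classical solution.

We also have $|Z|\le C\min\{t,w_D(y)\}$, and $D$ is regular. Near $\partial D$ we have $v=1+Z$. Hence $v$ extends continuously to $\overline D\times[0,1]$ and equals $1$ on the parabolic boundary. By (12), its zero set is exactly $(K/\varepsilon)\times\{1\}$.

Return to the original variables and set

$$f(x)=\omega(x)+\frac{F(x/\varepsilon)}{(p+1)\varepsilon^2},\qquad u(x,t)=1-v\big(x/\varepsilon,\,t/\varepsilon^2\big).$$

Then $0\le f-\omega\in C_c^\infty(N)$. By uniqueness, $u$ is the solution of (1) on $[0,\varepsilon^2)$. It is continuous on $\overline\Omega\times[0,\varepsilon^2]$ and equals $1$ exactly on $K\times\{\varepsilon^2\}$. Therefore $T_f=\varepsilon^2=T$ and $\mathcal Q_f=K$. ∎

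## References

[CMZ] T. Cazenave, Y. Martel, L. Zhao, *Solutions blowing up on any given compact set for the energy subcritical wave equation*, J. Differential Equations 268 (2020).

[EGG] P. Esposito, N. Ghoussoub, Y. Guo, *Mathematical Analysis of Partial Differential Equations Modeling Electrostatic MEMS*, Courant Lecture Notes 20, AMS, 2010.

[ES1] C. Esteve, Ph. Souplet, *No touchdown at points of small permittivity and nontrivial touchdown sets for the MEMS problem*, Adv. Differential Equations 24 (2019); arXiv:1706.04375.

[ES2] C. Esteve, Ph. Souplet, *Quantitative touchdown localization for the MEMS problem with variable dielectric permittivity*, Nonlinearity 31 (2018); arXiv:1710.04035.

[FM] A. Friedman, B. McLeod, *Blow-up of positive solutions of semilinear heat equations*, Indiana Univ. Math. J. 34 (1985), 425–447.

[G] Y. Guo, *On the partial differential equations of electrostatic MEMS devices III: refined touchdown behavior*, J. Differential Equations 244 (2008), 2277–2309.

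[GS] J.-S. Guo, Ph. Souplet, *No touchdown at zero points of the permittivity profile for the MEMS problem*, SIAM J. Math. Anal. 47 (2015); arXiv:1405.6794.

[I] V. Isakov, *Inverse parabolic problems with the final overdetermination*, Comm. Pure Appl. Math. 44 (1991).

[O] E. M. Ouhabaz, *Gaussian estimates and holomorphy of semigroups*, Proc. Amer. Math. Soc. 123 (1995).

[V] J. J. L. Velázquez, *Estimates on the $(n-1)$-dimensional Hausdorff measure of the blow-up set for a semilinear heat equation*, Indiana Univ. Math. J. 42 (1993).

[WY] K. Wang, G. Yi, *Blow up analysis for a parabolic MEMS problem, I: Hölder estimate*, arXiv:2404.03223.
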